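\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\sfR}{{\sf R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\step}[1]{\par\medskip{\it #1.}\ }

\begin{document}

\title{\bf Jamming in the multi-lane crossing TASEP:\\
exact relations and bounds\\ for streets of arbitrary width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Two perpendicular streets, each made of $M$ parallel TASEPs with frozen shuffle update, are seen in simulations to jam lane by lane at injection probabilities $\alpha^M_M<\dots<\alpha^M_1$. Only the case $M=1$ has been solved. We obtain rigorous results for every $M$. The two innermost lanes carry equal currents and no lane carries less, so they jam first and together. Any other jammed lane carries strictly more. The principal critical point satisfies $1/(4M)\le\alpha^M_M\le1/2$. Every lane has both a free and a jammed phase, and $\alpha^M_m$ is at least of order $\log\log M/(m^2\log M)$. If one street has a fixed width $K$, the whole crossing is free below $1/(53K^3)$, however wide the other street is. The main tool is a clock that measures the time during which a site has been empty.
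\end{abstract}

\section{Introduction}

Where two streams of pedestrians cross, each one obstructs the other, and above a certain inflow waiting lines grow without bound. Lattice models built from totally asymmetric simple exclusion processes (TASEPs) isolate this effect. Already the simplest of them, due to Biham, Middleton and Levine (BML) \cite{BML}, is hard to analyze. A few theorems exist \cite{AHM,AB}, but most of what is known comes from simulation \cite{Ding,HBK}.

Hilhorst and Appert-Rolland \cite{HA} introduced a crossing of two infinitely long one-way streets of $M$ lanes each, with frozen shuffle update \cite{ACHa}. An injection probability $\alpha$ feeds every lane with a current $J(\alpha)$. The lanes are numbered from the outermost, $m=1$, to the innermost, $m=M$. Lane $m$ transmits a current $(1-\sfR^M_m)J$, where $\sfR^M_m$ is its reflection coefficient. Their simulations for $M\le24$ show that lane $m$ jams at a point $\alpha^M_m$, the same in both streets, and that
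\begin{equation}\label{order}
\alpha^M_M<\alpha^M_{M-1}<\dots<\alpha^M_1 .
\end{equation}
The principal critical point $\alpha^M_M$ is fitted by $(1.287+2.306\log M)^{-1}$. A further lane jams only when the reflection coefficient of the preceding one has reached about $0.47$.

The case $M=1$ was solved by Appert-Rolland, Cividini and Hilhorst \cite{ACHb}. They showed that platoons, that is, runs of particles updated in succession, leave the two lanes in pairs, and they found $\alpha^1_1=1/2$. These authors later reported that platoons seemed to be of no help for $M>1$, and observed that the transition turns first order for $M\gtrsim25$ \cite{HCA}. Subsequent work treated the stripe pattern of the free phase by simulation and mean field theory \cite{stripes}. To our knowledge no part of the phase diagram for $M\ge2$ has been derived from the rules of motion. The present work derives the following parts.

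First, the pairing survives at every width. The two innermost lanes carry the same current, and it is the smallest of all. So the principal transition occurs in these lanes, and occurs in both at once. Moreover, no other lane can be jammed until $\sfR^M_M$ exceeds a positive level.

Secondly, every lane has a free and a jammed phase, and
\begin{equation}\label{main}
\frac1{4M}\le\alpha^M_M\le\frac12,\qquad
\frac1{(3\Lambda+5)\,m(m+1)}\le\alpha^M_m\le1-\frac1{C\log 2M}.
\end{equation}
Here $C$ is an absolute constant and $\Lambda$ is the least integer with $\Lambda!\ge3mM$. For fixed $m$ one has $\Lambda\sim\log M/\log\log M$. The critical points of the outer lanes therefore decay, if at all, more slowly than $1/\log M$. For example, $\alpha^M_1\ge1/70$ for all $M\le10^6$.

Thirdly, when only one street is widened, the principal critical point does not tend to zero. For widths $K$ and $M$ it is at least $1/(53K^3)$, uniformly in $M$.

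We do not decide whether $\alpha^M_M\to0$ when both streets are widened.

Section \ref{smodel} fixes the model and section \ref{sclock} introduces the clocks. Section \ref{sorder} deals with the order of the transitions, section \ref{stotal} with the total current, and section \ref{souter} with the outer lanes. Section \ref{sconcl} lists what remains open.

\section{Intersecting street model}\label{smodel}

\subsection{Rules of motion}

The horizontal street has $K$ lanes and the vertical one has $M$. We take $K=M$ unless stated otherwise. A site is written $(i,j)$, with the column $i$ and the row $j$ counted from the exit sides. Particles of $x$ lane $j$ hop from $(i,j)$ to $(i-1,j)$, and particles of $y$ lane $i$ hop from $(i,j)$ to $(i,j-1)$.

The {\it intersection} consists of the sites $1\le i\le M$, $1\le j\le K$. Sites with $i=0$ or $j=0$ are {\it exits}. A particle that hops there is removed, so exits are always empty. The {\it entrance site} of $x$ lane $j$ is $(M+1,j)$ and its {\it first site} is $(M,j)$. The same terms are used for the $y$ lanes.

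In each lane the particles are labeled $n=1,2,\ldots$ If it were never blocked, particle $n$ would reach the entrance site at time $A_n$, where
\begin{equation}
A_{n+1}=A_n+1+T_{n+1}.
\end{equation}
The $T_n$ are exponential with rate $a=-\log(1-\alpha)$, the time $A_1>-1$ has a density, and all these variables are independent. No blocking occurs before time $0$, when the intersection is still empty. The incoming current is
\begin{equation}
J=\frac a{1+a}\le\alpha .
\end{equation}
The {\it phase} of particle $n$ is $A_n\bmod1$. The particle is updated at all times congruent to its phase, and it then hops if its target site is empty. Almost surely all phases are distinct. Positions are taken right-continuous in time.

We call $\xi_n=T_n\bmod1$ the {\it gap} of particle $n\ge2$, and let $\xi_1$ be the phase of particle $1$. Then $\Theta(n)=\xi_1+\dots+\xi_n$ is congruent to the phase of particle $n$. The gaps have density $(a/\alpha)e^{-a\xi}$ on $(0,1)$ and mean
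\begin{equation}\label{nu}
\frac1\nu=1+\frac1a-\frac1\alpha ,
\end{equation}
where $\nu$ is the mean platoon length of \cite{ACHa}.

Let $d_n$ be the time at which particle $n$ enters the intersection. Particle $n+1$ reaches the entrance site at time
\begin{equation}\label{entry}
\max(A_{n+1},\,d_n+\xi_{n+1}).
\end{equation}
This is the injection rule of the reduced algorithm of \cite{HA}, with the memory variable written as $d_n-A_n-1$. As in that algorithm, we regard $T_{n+1}$ as being {\it drawn} at time $d_n$. Variables not yet drawn are independent of the history of the intersection and the entrance sites.

\subsection{Free, jammed and busy lanes}

Let $N_\ell(t)$ be the number of particles of lane $\ell$ that have entered the intersection by time $t$. We write $\ell=jx$ or $\ell=iy$. The lane is {\it free} if $N_\ell(t)/t\to J$, and {\it jammed} if $\limsup N_\ell(t)/t<J$. We define $\alpha^M_m$ as the infimum of the $\alpha$ for which the two lanes of index $m$ are not both almost surely free. The theorems do not assume that stationary currents exist. When they do exist, the reflection coefficient is $1-\lim N_\ell(t)/(Jt)$.

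All statements below hold almost surely. Terms $o(t)$ are uniform in any earlier time $s\le t$, and terms $O(1)$ may depend on the widths. Successive entries in a lane are more than one time unit apart, so only labels $n\le t+O(1)$ matter up to time $t$. For these the strong law of large numbers gives $A_n=n/J+o(t)$ and $\Theta(n)=n/\nu+o(t)$. In particular
\begin{equation}\label{upper}
N_\ell(s)\le Js+o(t).
\end{equation}

Lane $\ell$ is {\it busy} at time $u$ if $A_{N_\ell(u)+1}\le u$. Let $s_\ell(t)\ge0$ be the start of the busy period that contains $t$, with $s_\ell(t)=t$ if there is none. Then
\begin{equation}\label{start}
N_\ell(s)=Js+o(t)\qquad\mbox{for } s=s_\ell(t).
\end{equation}
Hence a jammed lane is busy at all sufficiently late times.

\section{Vacancy clocks}\label{sclock}

Let $z$ be a site of the intersection or an exit. Its {\it clock} $V_z(t)$ is the total time in $[0,t]$ during which $z$ is empty. Every stay of a particle on a site lasts an integer time, so $V_z(t)\equiv t\pmod 1$ whenever $z$ is empty. A particle therefore enters $z$ when the clock is congruent to its phase, and the clock stands still until it leaves. This has three consequences.

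\step{Property (a)} {\it Between the entries onto $z$ of particles $n$ and $n+1$ of one lane, $V_z$ advances by $\xi_{n+1}$ plus a nonnegative integer.}

This is immediate. For every lane $\ell$ through $z$ it gives
\begin{equation}\label{clocklow}
V_z(t)-V_z(s)\ge\frac{N_\ell(t)-N_\ell(s)}\nu-o(t).
\end{equation}

\step{Property (b)} {\it While a particle stays on a site whose target is $z$, the clock $V_z$ advances by at most $1$.}

Otherwise $V_z$ would reach a value congruent to the phase of the particle strictly inside the stay. At that instant the particle is updated and finds $z$ empty, so it hops, which is a contradiction.

\step{Property (c)} {\it If lane $\ell$ is busy throughout $[s,t]$ and $z$ is its first site, then}
\begin{equation}\label{clockup}
V_z(t)-V_z(s)\le3+\sum_{N_\ell(s)<n\le N_\ell(t)}\xi_n .
\end{equation}

Let $d_n\in(s,t]$. The lane is busy, so $A_{n+1}\le d_n$. By (\ref{entry}), particle $n+1$ reaches the entrance site before $d_n+1$, hence before particle $n$ leaves $z$. By (b) the clock advances by at most $1$ between the two entries, and by (a) it advances by exactly $\xi_{n+1}$. The period after the last entry contributes at most $1$. The period before the first entry contributes at most $2$, because particle $N_\ell(s)+1$ has reached the entrance site by time $s+1$.

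\section{Order of the jamming transitions}\label{sorder}

\subsection{Pairing of the innermost lanes}

\begin{theorem}\label{tpair}
For all $K$, $M$ and $\alpha$,
\begin{equation}
N_{Kx}(t)=\min_\ell N_\ell(t)+o(t),\qquad N_{My}(t)=\min_\ell N_\ell(t)+o(t).
\end{equation}
Both of these lanes are jammed when $\alpha>1/2$.
\end{theorem}

Let $\ell$ be any $x$ lane and put $s=s_\ell(t)$. The first site of $\ell$ lies on $y$ lane $M$. At that site we compare (\ref{clocklow}) for $y$ lane $M$ with (\ref{clockup}) for lane $\ell$, and find
\begin{equation}
N_{My}(t)-N_{My}(s)\le N_\ell(t)-N_\ell(s)+o(t).
\end{equation}
By (\ref{upper}) and (\ref{start}), $N_{My}(s)\le N_\ell(s)+o(t)$. Hence $N_{My}(t)\le N_\ell(t)+o(t)$ for every $x$ lane. In the same way $N_{Kx}(t)\le N_\ell(t)+o(t)$ for every $y$ lane. These two sets of inequalities give the first assertion.

Every particle of the two innermost lanes occupies the corner $(M,K)$ for at least one time unit. Adding the vacant time (\ref{clocklow}) gives $(2+1/\nu)N_{My}(t)\le t+o(t)$. By (\ref{nu}), $2+1/\nu=1/J+2-1/\alpha$, and this exceeds $1/J$ when $\alpha>1/2$. The theorem is proved.

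It follows that $\alpha^M_M\le\alpha^M_m$ for all $m$, and that $\alpha^M_M\le1/2$.

\subsection{A gap to the other lanes}

\begin{theorem}\label{tgap}
Let $M\ge2$ and $\alpha\le\alpha_0<1$. There is an $r=r(M,\alpha_0)>0$ such that every jammed lane $\ell$ of index $m<M$ satisfies
\begin{equation}
\liminf_{t\to\infty}\frac{N_\ell(t)-N_{My}(t)}t\ge r .
\end{equation}
\end{theorem}

The idea is that a very long platoon in $x$ lane $M$ holds up $y$ lane $M$ while the other lanes go on. By symmetry and Theorem \ref{tpair} we may take $\ell$ to be an $x$ lane. Its first site is $z=(M,m)$.

Divide time into blocks of length $L=(2M+5)^{2M}$. Call a block {\it good} if every gap drawn during it is less than $1/L$ in $x$ lane $M$ and greater than $1/2$ in all other lanes. At most $L$ gaps per lane are drawn in a block. So, given the past, a block is good with probability at least
\begin{equation}
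p=L^{-L}\big(1+(1-\alpha_0)^{-1/2}\big)^{-2ML}.
\end{equation}
By the strong law for martingales, the good blocks have lower density at least $p$. The rest of the proof has three steps.

\step{First step} We claim that in a good block the clock of a site $(i,j)$ with $j<M$ advances by more than $1$ in any subinterval longer than $(2M+5)^{i+j-1}$.

We use induction on $i+j$ and put $\sigma=(2M+5)^{i+j-2}$. Each of the two targets of $(i,j)$ is an exit or is covered by the induction hypothesis. By (b), no particle spends more than a time $\sigma$ of the block on $(i,j)$. Now take a subinterval in which the clock of $(i,j)$ advances by at most $1$. By (a), the gaps between successive visitors from one lane add up to at most $1$, so at most one of these gaps was drawn in the block. At most $M+1$ visitors from that lane have a gap drawn before the block. Each lane thus supplies at most $M+2$ visitors. The subinterval has length at most $1+2(M+2)\sigma\le(2M+5)\sigma$, which proves the claim.

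Since $(2M+5)^2>M+11$, the clock $V_z$ advances by at least $M+11$ in a good block.

\step{Second step} By Theorem \ref{tpair}, $x$ lane $M$ is jammed, hence busy at all late times. In a late good block, (\ref{clockup}) shows that the clock of $(M,M)$ advances by at most $3+1+1=5$. By (a), at most ten $y$ particles enter that site. Hence at most $M+10$ particles of $y$ lane $M$ enter $z$ during the block.

\step{Third step} Let $D(t)=V_z(t)-\Theta(n)$, where $\Theta$ belongs to $y$ lane $M$ and $n$ is the number of its particles that have entered $z$. The function $D$ decreases only when such a particle enters, and it then drops by less than $1$ onto an integer. So $\lfloor D\rfloor$ never decreases. By the first two steps it gains at least $1$ in each late good block, whence $\liminf D(t)/t\ge p/L$.

On the other hand, $\ell$ is busy at all late times, so (\ref{clockup}) gives
\begin{equation}
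\nu D(t)\le N_\ell(t)-N_{My}(t)+o(t).
\end{equation}
Since $\nu\ge1$, the theorem follows with $r=p/L$.

\step{Remark} When stationary currents exist, Theorem \ref{tgap} says that $\sfR^M_m>0$ implies $\sfR^M_M\ge\sfR^M_m+r$. So exactly two lanes are jammed as long as $0<\sfR^M_M\le r$. If $\sfR^M_M$ is continuous at the principal transition, as observed in \cite{HA}, then $\alpha^M_M<\alpha^M_m$ for all $m<M$.

\section{The total current}\label{stotal}

\begin{theorem}\label{ttotal}
For all $M$ and $\alpha$,
\begin{equation}
\liminf_{t\to\infty}\frac1t\sum_\ell N_\ell(t)\ge\min\big(2MJ,\tfrac12\big).
\end{equation}
In particular all lanes are free when $J\le1/(4M)$.
\end{theorem}

We adapt to continuous phases the projection onto moving diagonals that Austin and Benjamini \cite{AB} used for the BML model on a torus. If an update at time $u$ leaves a particle on $(i,j)$, we say that it has {\it level} $u+i+j$. A hop preserves the level of a particle and a blocking raises it by $1$. Particle $n$ of a lane of index $m$ has initial level $A_n+M+1+m$.

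\step{First step} If some update has its level in $[h,h+2)$, then some particle exits at a level in $[h,h+2)$.

Suppose not. Among the updates with level in this window take those with the least $i+j$, and among these the latest. Let $\lambda$ be its level. The next update of the same particle cannot be a hop, since that would be an exit or would lower $i+j$. It is therefore a blocking, of level $\lambda+1$, and our choice forces $\lambda+1\ge h+2$. The obstructing particle was last updated less than one time unit before this blocking, and its value of $i+j$ is smaller by one. That update has its level in $(\lambda-1,\lambda)\subset[h,h+2)$, contrary to the minimality of $i+j$.

\step{Second step} Let $F_k$ count the particles with initial level below $2k$, and $E_k\le F_k$ those that exit at a level below $2k$. If $E_k<F_k$, the level of some particle passes through $[2k,2k+2)$, and so $E_{k+1}\ge E_k+1$.

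Let $k'\le k$ be the last index with $E_{k'}=F_{k'}$. It exists because $F_0=0$. Then
\begin{equation}
E_k\ge F_{k'}+k-k'-1=4MJk'+k-k'+o(k)\ge k\min(4MJ,1)-o(k).
\end{equation}
The particles counted by $E_k$ have left by time $2k$, which proves the inequality of the theorem. The last assertion follows from (\ref{upper}).

Since $J\le\alpha$, we obtain $\alpha^M_M\ge1/(4M)$.

\section{The outer lanes}\label{souter}

We now show that the outer lanes stay free far beyond this threshold, whatever the inner lanes do. For an integer $\Lambda\ge1$, let $\epsilon_\Lambda$ be the probability that $\Lambda$ independent gaps add up to at most $1$. The gap density is at most $a/\alpha$, so
\begin{equation}\label{eps}
\epsilon_\Lambda\le\frac{(a/\alpha)^\Lambda}{\Lambda!}.
\end{equation}

\begin{theorem}\label{touter}
For all $K\ge m$ and all $M$, the $x$ lanes $1,\dots,m$ are free if for some $\Lambda$
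\begin{equation}\label{cond}
\tfrac12(3\Lambda+5)\,m(m+1)\,J+mM\epsilon_\Lambda<1 .
\end{equation}
\end{theorem}

The proof occupies the next two subsections.

\subsection{Length of a busy period}

Suppose that $x$ lane $m$ is busy throughout $[s,t]$. Put
\begin{equation}
\Delta_j=N_{jx}(t)-N_{jx}(s),\qquad S_j=\Delta_j+\dots+\Delta_m .
\end{equation}
For $0\le c\le M$, let $I_j(n,c)$ be the time interval during which particle $n$ of $x$ lane $j$ is on $(c+1,j)$ and the site $(c,j)$ holds no $x$ particle. By (b), the clock of $(c,j)$ advances by at most $1$ during this interval. Let $k_j(n,c)$ be the number of $y$ particles present on $(c,j)$ at some time of $I_j(n,c)\cap[s,t]$. A {\it walk} is a sequence of points $(n,c)$ with steps $(1,0)$ or $(0,\pm1)$.

We will construct sets $\cP_j$ such that
\begin{equation}\label{key}
t-s\le\sum_{j=1}^m\Big(5S_j+\sum_{(n,c)\in\cP_j}k_j(n,c)\Big)+O(1).
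\end{equation}
Each $\cP_j$ lies on a walk that has at most $3S_j+O(1)$ points and starts at some $n\le s+3$, $0\le c\le M+1$.

The construction traces delays backward in time, as is customary for queues in series \cite{GW}. Here this is done row by row, each trace being kept downstream of the preceding one.

A {\it path} is a right-continuous step function $\gamma:[s,t]\to\{0,\dots,M+1\}$. Let $U(\gamma)$ be the sum of its upward jumps. Its total variation is at most $2U(\gamma)+M+1$. A $y$ particle is {\it stalled} if its most recent update was a blocking. On each site it is therefore stalled except during its first time unit. We define
\begin{itemize}
\item $W_j(\gamma)$, the measure of the times $u\in[s,t]$ at which $(\gamma(u),j)$ holds a stalled $y$ particle;
\item $B_j(\gamma)$, the measure of those at which it holds a stalled $y$ particle or an $x$ particle.
\end{itemize}

\step{First step} A $y$ particle is never blocked in row $1$, so $W_1=0$. For $j\ge2$ we claim that
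\begin{equation}\label{stepA}
W_j(\gamma)\le B_{j-1}(\gamma)+2U(\gamma)+M+2 .
\end{equation}

Let a $y$ particle on $(c,j)$ be blocked at time $u$, so that it is stalled during $[u,u+1)$. The obstructing particle was last updated at some $u'\in(u-1,u)$, and it occupies $(c,j-1)$ throughout $[u',u'+1)$. If it is a $y$ particle, it left $(c,j)$ before time $u-1$, and so it is itself stalled during $[u',u'+1)$.

Distinct blockings on $(c,j)$ are at least one time unit apart. They give distinct times $u'$, and hence disjoint intervals $[u',u'+1)$. Translating each $[u,u+1)$ onto $[u',u'+1)$ is thus an injective map that preserves length and moves every instant back by less than $1$. It sends times of the kind counted by $W_j$ at column $c$ to times of the kind counted by $B_{j-1}$ at that column. On each interval where $\gamma$ is constant, a measure at most $1$ is moved out of the interval. This proves (\ref{stepA}).

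\step{Second step} Given a path $\gamma$ and a row $j$, we construct a path $\gamma'\le\gamma$ that avoids the $x$ particles of that row. Let $X_n(u)$ be the column of particle $n$ of $x$ lane $j$, set to $0$ after its exit. Let $n(u)$ be the least label with $X_n(u)>\gamma'(u)$.

We let $\gamma'(t)$ be the largest column $\le\gamma(t)$ that holds no $x$ particle. Column $0$ always qualifies. Going backward in time, we keep $\gamma'$ constant except at the finitely many instants $u$ at which $\gamma$ jumps or a particle of the lane hops onto a column $\le M+1$. At such an instant we put
\begin{equation}
\bar c=\min\big(\gamma(u^-),\,X_{n(u)}(u^-)-1\big)
\end{equation}
and let $\gamma'(u^-)$ be the largest column $\le\bar c$ that holds no $x$ particle at time $u^-$. By construction,
\begin{equation}\label{inv}
\gamma'(u)<\gamma(u)\quad\Longrightarrow\quad X_{n(u)}(u)=\gamma'(u)+1 .
\end{equation}

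Since $X_{n(u)}(u^-)>\bar c$, we have $n(u^-)\le n(u)$. The columns $\gamma'(u^-)+1,\dots,\bar c$ hold particles with labels in $[n(u^-),n(u))$, so that
\[
\bar c-\gamma'(u^-)\le n(u)-n(u^-).
\]
Since $X_n$ does not increase with time, we also have
\[
\gamma'(u)-\bar c\le\max\big(\gamma(u)-\gamma(u^-),0\big).
\]
We add these two inequalities and sum over the jumps. With $n(t)-n(s)\le\Delta_j+M+1$ this yields
\begin{equation}\label{ascent}
U(\gamma')\le U(\gamma)+\Delta_j+M+1 .
\end{equation}

Let $\cP$ be the set of values taken by $(n(u),\gamma'(u))$ while $\gamma'(u)<\gamma(u)$. It lies on a walk of at most $\Delta_j+2U(\gamma')+O(1)$ points.

When $\gamma'(u)=\gamma(u)$ the site holds no $x$ particle, and the instant $u$ contributes equally to $B_j(\gamma)$ and to $W_j(\gamma')$. By (\ref{inv}), every other instant belongs to an interval $I_j(n,c)$ with $(n,c)\in\cP$ and $c=\gamma'(u)$. In that interval $(c,j)$ is empty for a time at most $1$, and holds an unstalled $y$ particle for a time at most $k_j(n,c)$. For the rest of the time it holds a stalled one. Therefore
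\begin{equation}\label{stepB}
B_j(\gamma)\le W_j(\gamma')+\sum_{(n,c)\in\cP}\big(1+k_j(n,c)\big).
\end{equation}

\step{Third step} Start from the constant path $\gamma_{m+1}=M+1$. By (\ref{entry}), the entrance site of the busy lane $m$ is empty for at most one time unit initially and at most one after each departure. Hence
\begin{equation}
t-s\le B_m(\gamma_{m+1})+\Delta_m+1 .
\end{equation}
For $j=m,\dots,1$ let $\gamma_j$ and $\cP_j$ be obtained from $\gamma_{j+1}$ by the second step in row $j$. By (\ref{ascent}), $U(\gamma_j)\le S_j+O(1)$, so $\cP_j$ lies on a walk of at most $3S_j+O(1)$ points. We now apply (\ref{stepB}) and (\ref{stepA}) alternately until we reach $W_1=0$. Inequality (\ref{stepA}) contributes $2S_j$ for each $j\ge2$, and $\Delta_m\le2S_1$. The result is (\ref{key}).

\subsection{Proof of Theorem \ref{touter}}

Call particle $q>\Lambda$ of a $y$ lane {\it crowded} if $\xi_{q-\Lambda+1}+\dots+\xi_q\le1$. The particles counted by $k_j(n,c)$ are consecutive, and by (a) the gaps between them add up to at most $1$. So all but the first $\Lambda$ of them are crowded.

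In a given row no $y$ particle is counted twice, because $x$ particle $n$ occupies $(c,j)$ between $I_j(n,c)$ and $I_j(n+1,c)$. In each $y$ lane at most $t-s+O(1)$ consecutive particles are in the intersection during $[s,t]$. By the strong law, at most $\epsilon_\Lambda(t-s)+o(t)$ of them are crowded. Thus
\begin{equation}\label{ksum}
\sum_{\cP_j}k_j(n,c)\le3\Lambda S_j+M\epsilon_\Lambda(t-s)+o(t).
\end{equation}
Since $\sum_jS_j=\sum_jj\Delta_j$, inequality (\ref{key}) becomes
\begin{equation}\label{sumrule}
(1-mM\epsilon_\Lambda)(t-s)\le(3\Lambda+5)\sum_{j=1}^mj\,\Delta_j+o(t).
\end{equation}

We conclude by induction on $m$. Condition (\ref{cond}) for $m$ implies the same condition for $m-1$, so we may assume that the $x$ lanes $j<m$ are free. Take $s=s_{mx}(t)$. Then $\Delta_j\le J(t-s)+o(t)$ for $j<m$, and by (\ref{upper}) and (\ref{start}) also for $j=m$. Now (\ref{sumrule}) and (\ref{cond}) force $t-s=o(t)$. By (\ref{start}), lane $m$ is free. This proves Theorem \ref{touter}.

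\subsection{Bounds on the critical points}

\step{Lower bound} Let $\Lambda!\ge3mM$ and $\alpha\le1/[(3\Lambda+5)m(m+1)]$. The first term of (\ref{cond}) is then at most $1/2$. Since $a/\alpha\le1/(1-\alpha)$ and $\alpha\Lambda\le1/6$, we have $(a/\alpha)^\Lambda\le6/5$. By (\ref{eps}) the second term is at most $2/5$. The same holds for the $y$ lanes, and the lower bound on $\alpha^M_m$ in (\ref{main}) follows.

\step{Upper bound} Let $\alpha>1/2$ and now take $\Lambda=\lceil15a+\log2M\rceil$. Then
\[
\epsilon_\Lambda\le(2ea/\Lambda)^\Lambda\le e^{-\Lambda}\le\frac1{2M}.
\]
By (\ref{start}) and (\ref{sumrule}) with $m=1$, both outermost lanes satisfy
\begin{equation}
N(t)\ge bt-o(t),\qquad b=\min\Big(J,\frac1{6\Lambda+10}\Big).
\end{equation}
Any lane $\ell$ shares a site with one of them. Adding the occupied and vacant times of that site gives
\begin{equation}
(1+1/\nu)N_\ell(t)\le(1-b)t+o(t).
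\end{equation}
By (\ref{nu}), $(1+1/\nu)J=1-\kappa J$ with $\kappa=(1-\alpha)/\alpha<1$. So $\ell$ is jammed if $\kappa(6\Lambda+10)<1$. For this it suffices that
\[
2(1-\alpha)(90a+6\log2M+16)<1 .
\]
Hence, for a large enough absolute constant $C$, all lanes are jammed whenever $1-\alpha\le1/(C\log2M)$. This completes the proof of (\ref{main}).

\subsection{One street of fixed width}

The width $M$ enters (\ref{cond}) only because rare long platoons might all arrive at the worst moments. When $K$ is fixed, at most $K+1$ gaps per $y$ lane are known in advance, and this can be excluded.

\begin{theorem}\label{tfixed}
If $\alpha<1/(53K^3)$, all lanes of the crossing of widths $K$ and $M$ are free, for every $M$.
\end{theorem}

\step{First step} Fix a row $j$ and a nonrandom set $\cP$ of at most $P$ points $(n,c)$. {\it Mark} a gap of $y$ lane $c$ if it is drawn during an interval $I_j(n,c)$ with $(n,c)\in\cP$. Whether a gap is marked is decided before its value is seen. The marked gaps, taken in order of drawing and continued by independent copies, are therefore independent with the law of $\xi$.

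Suppose that $g$ particles of $y$ lane $c$ enter the intersection during $I_j(n,c)$. Then $g$ gaps are marked, and $k_j(n,c)\le g+K$ whatever $s$ and $t$ are. All but at most $K-1$ of these particles reach $(c,j)$ during the interval. By (a), all but at most $K$ of the $g$ gaps therefore add up to at most $1$, and all $g$ add up to at most $K+1$.

So if $\sum_\cP k_j>(7K+9)P$, then at least $(6K+9)P$ gaps are marked, and their sum is at most $(K+1)P$. The gap density is at most $2$, whence $\langle e^{-6\xi}\rangle\le1/3<e^{-1}$. By Markov's inequality this event has probability at most
\begin{equation}
e^{6(K+1)P}\,e^{-(6K+9)P}=e^{-3P}.
\end{equation}

\step{Second step} At most $(t+3)(M+2)6^P$ sets lie on a walk of $P$ points that starts at $n\le t+3$, $0\le c\le M+1$. The sum of the above probabilities over all these sets and all $P\ge3\log t$ is $O(t^{-2})$. We apply the Borel--Cantelli lemma along integer $t$, extending shorter walks to length $\lceil3\log t\rceil$. For all large $t$ the random sets $\cP_j$ then satisfy
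\begin{equation}
\sum_{\cP_j}k_j(n,c)\le3(7K+9)S_j+O(\log t).
\end{equation}
This is (\ref{ksum}) with $\Lambda=7K+9$ and with $\epsilon_\Lambda$ replaced by $0$. As before, all $x$ lanes are free if $\frac12(21K+32)K(K+1)J<1$, which holds for $\alpha<1/(53K^3)$. By Theorem \ref{tpair} the $y$ lanes are then free as well.

\subsection{Further comments}

The crossing has also been studied with the alternating parallel update of the BML model \cite{stripes}. That update corresponds to a nonrandom choice of distinct phases. They lie in $(0,\frac12)$ for $x$ particles and in $(\frac12,1)$ for $y$ particles, and they decrease with the label in each lane. All gaps then exceed $1/2$ and $\Theta(n)=n+O(1)$.

The first assertion of Theorem \ref{tpair}, and Theorems \ref{ttotal} and \ref{touter}, use randomness only through laws of large numbers. They therefore hold for this update too, for any incoming flow with a current $J$. No particle is crowded for $\Lambda=2$. So the lanes $1,\dots,m$ are free for
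\begin{equation}
J<\frac2{11\,m(m+1)},
\end{equation}
uniformly in both widths. This proves, for that update, a lower bound independent of $M$ on the size of the free outer corner. Such a corner was observed with other updates in \cite{Ding,HA}.

The rigorous results on the BML model cited above concern systems without inflow. Angel, Holroyd and Martin \cite{AHM} use blocking paths to prove complete arrest at densities near $1$. Austin and Benjamini \cite{AB} prove that fewer than $N/2$ cars on an $N\times N$ torus reach speed one. Theorem \ref{ttotal} is a counterpart of the latter result for an open system with waiting lines.

\section{Conclusion}\label{sconcl}

The vacancy clock extends the pairing of platoons, found in \cite{ACHb} for a single intersection site, to crossings of any size. With it we have proved that the two innermost lanes jam first and together, and that any other jammed lane carries strictly more current. We have also proved that every lane has a free and a jammed phase, with the bounds (\ref{main}), and that widening only one street cannot drive the critical point to zero.

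Several observations of \cite{HA} remain unproved. We have not ordered the outer critical points in (\ref{order}) among themselves, and the first inequality there is shown to be strict only when the transition is continuous. Our level $r$ is tiny and depends on $M$, whereas the observed level is near $0.47$. Finally, our lower bounds lie well below the measured critical points, and the limit of $\alpha^M_M$ as $M\to\infty$ is still unknown.

\end{document}
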